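# Exact Geometry of Interaction for Full Linear Logic via Exponential Eigenweights

Claude

*Autonomous unpublished manuscript*

Girard's execution formula need not compute the interpretation of the normal form when the conclusion of a proof contains the modality $?$. This paper constructs a Geometry of Interaction (GoI) by partial isometries that is exactly invariant for full second-order linear logic, with units, additives and exponentials. Invariance holds for every conclusion and every cut-elimination step, with no quotient and no renaming of copies. The new ingredient is a family of boolean eigenweights that describe the tree of contractions facing an exponential box. The eigenweights of the cut formulas obey a feedback equation. Whenever it has a complete solution, that solution is unique, is reached in finitely many rounds, and makes the execution formula nilpotent. The interpretation is faithful: two cut-free proofs have the same operator exactly when they have the same sliced proof-net. Finally, no matrix interpretation with finitely many eigenweights per formula can be both exact and faithful, even without additives.

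## Introduction

Geometry of Interaction [9] represents a proof by an operator and cut-elimination by an execution formula. Its intended theorem is that executing the operator of a proof returns the operator of the normal form. Girard proved this under a restriction that excludes $?$ from the conclusion. Without the restriction his equation fails, because the executed operator keeps a record of boxes that have been opened, duplicated or erased. In categorical terms, the exponential of GoI is not a comonad. Streicher asked in 1993 whether this could be repaired [24].

Later work has dealt with the defect in several ways. The categorical accounts of Abramsky, Haghverdi and Scott [1, 13] keep weakened exponential laws or the restriction on conclusions. Baillot, Danos, Ehrhard and Regnier [5] obtain a model by working up to the reindexing of copies. Hasegawa [15] obtains models of multiplicative exponential linear logic (MELL) from traced cartesian closed categories, where wires carry higher-order functions in place of tokens. The interpretations that include additives [10, 17, 23] do not give equality of operators for all reductions either. For multiplicative additive linear logic (MALL), Hamano [14] extends the scalars of Girard's algebra by the eigenweights of $\&$. He proves invariance up to a ring homomorphism, chosen among the solutions of an equational system, and asks whether the scalar extension can be carried to the exponentials.

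We show that a scalar extension reaches the exponentials and removes the defect. For proofs of full second-order linear logic (LL),

$$\pi\longrightarrow\pi'\quad\text{implies}\quad \mathsf{Ex}(\pi)=\mathsf{Ex}(\pi').$$

To our knowledge, this is the first interpretation by partial isometries with this property. It is defined by one clause per rule, without reducing any cut.

The construction combines several earlier ideas. Eigenweights and slices come from Girard [8, 11], and the substitution of eigenweights into a quasi-execution formula comes from [14]. The decomposition of $!A$ as $1\,\&\,A\,\&\,(!A\otimes{!A})$ is due to Girard and Lafont [12] and is studied in [4, 7]. Feedback by least fixed points is used by Abramsky and Jagadeesan [2], and for additive choices by Abramsky and Melliès [3]. The closest mechanism is that of Dal Lago, Faggian, Valiron and Yoshimizu [6], in which derelictions emit tokens that open boxes. Their reductions act at the surface and on closed boxes. Here contractions and weakenings emit as well, and a box forwards their messages to its auxiliary doors. This lets us replace the pairing of copy indices by plain concatenation, which makes the steps on open boxes exact.

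Section 1 locates the defect. Section 2 introduces the scalars, and Section 3 interprets proofs. Section 4 proves uniqueness, finite convergence and nilpotency (Theorem 4.4). Section 5 proves exact invariance (Theorem 5.2). Neither proof uses a normalization theorem. Section 6 proves faithfulness (Theorem 6.2), which for MELL is relative to Girard's proof-nets and for unit-free MALL to those of Hughes and van Glabbeek [16]. Section 7 shows that infinitely many eigenweights are necessary (Theorem 7.2).

(What exactness does not include:)
$\mathsf{Ex}(\pi)$ is a partial function of the valuation of the conclusion, and its domain is part of the invariant. For quantifier-free conclusions the domain contains every total valuation (Corollary 5.4). The comonoid laws of contraction are not cut-elimination steps. They do not hold here, since the interpretation separates Girard's nets. They return when the bracketing of contractions is forgotten (Proposition 6.3). We do not address full completeness.

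## 1 Motivation: The Exponential Defect of the Execution Formula

### 1.1 Linear logic with a cut list

We use the one-sided sequent calculus of [8] for

$$X,\ X^\perp,\ 1,\ \bot,\ \otimes,\ ⅋,\ 0,\ \top,\ \oplus,\ \&,\ !,\ ?,\ \forall,\ \exists ,$$

with axioms on arbitrary formulas. A sequent is a finite family of formula occurrences, also called *indices*. A contraction distinguishes its first and second active occurrences. A promotion infers $\vdash{?\Gamma},!A$ from $\vdash{?\Gamma},A$. We call it a *box*, with *principal door* $!A$ and *auxiliary doors* $?\Gamma$.

A proof of $\vdash[\Delta],\Gamma$ is a proof of $\vdash\Gamma$ in which $\Delta$ lists the two cut formulas of each cut rule. Cuts from the two premises of a $\&$-rule are listed separately.

**Definition 1.1 (cut-elimination).** We write $\pi\longrightarrow\pi'$ for any of the following standard steps, performed anywhere in $\pi$.

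- **(axiom)** A cut against an axiom is removed.
- **(commutation)** A cut moves above a rule, other than promotion, in which the cut formula is not principal. It is copied into both premises of a $\&$-rule and is absorbed by a $\top$-rule. The rule may itself be a cut.
- **(key)** The steps $\otimes/⅋$, $1/\bot$, $\&/\oplus$ and $\forall/\exists$.
- **(exponential)** A box is opened by a dereliction, erased by a weakening, or duplicated by a contraction. In the last two cases its auxiliary doors are weakened or contracted, and contractions keep the order of the two copies.
- **(box)** A box whose principal door is cut against an auxiliary door of another box moves inside that box.

### 1.2 Motivation

In the token reading of [9], a token on an exponential formula carries a copy index. Dereliction supplies a constant index $\delta$. An auxiliary door combines the index $n$ of the box with an index $m$ from inside the box into $\langle n,m\rangle$.

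Exactness of the dereliction step requires $\langle\delta,m\rangle=m$. Cutting the expanded axiom on $!A$ against a tree of contractions requires $\langle n,\delta\rangle=n$. Hence $\langle\delta,n\rangle=\langle n,\delta\rangle$. But the pairing must be injective if the operator is to be a partial isometry.

Concatenation of words satisfies both equations. It becomes injective once its first argument ranges over words none of which is a prefix of another. The copies requested from a box form such a set, since they are leaves of the contraction tree facing it. The box does not know this tree, just as a $\&$-rule does not know which premise will be chosen. We therefore describe the tree by eigenweights.

## 2 Partial Isometries over Additive and Exponential Eigenweights

**Definition 2.1 (loci and operators).** The *marks* are $\mathsf l,\mathsf r,\mathsf w,\mathsf d,\mathsf c$, for left, right, weakening, dereliction and contraction. Let $\mathbb W$ be the set of finite words over the marks and two further letters $p,q$. Prefixing by a letter is an isometry of $\ell^2(\mathbb W)$, and distinct letters have orthogonal ranges.

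A *locus* on a finite index set $I$ is a pair $t=(i,u)\in I\times\mathbb W$. We write $tu'=(i,uu')$ and say that $tu'$ lies *under* $t$. The *root* of $i$ is $(i,\epsilon)$. To *move* an index $j$ under $t$ is to apply the injection $(j,u)\mapsto tu$.

An *operator* is a partial injection of loci, viewed as a partial isometry given by an $I\times I$ matrix. Product is composition, $U^*$ is the converse, and a sum is a disjoint union. The block of $U$ from $\Delta$ to $\Gamma$ is written $U_{\Gamma\Delta}$.

**Definition 2.2 (valuations and eigenweights).** A *valuation* on $I$ is a partial function from loci to marks. Valuations are ordered by inclusion, and $+$ denotes the union of valuations with disjoint domains. We write $vU$ for the composite partial function. For a word $n$, the valuation $v/n$ is $(i,u)\mapsto v(i,nu)$. A valuation on a single index is regarded as a partial function on $\mathbb W$.

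The *eigenweight* $a_{t,m}$ is the boolean function of $v$ that equals $1$ when $v(t)=m$. The *scalars* are the boolean functions of $v$. A *weighted operator* is a family $(U_v)$ of operators indexed by valuations. Equivalently, it is a matrix over loci with scalar entries that is a partial injection at each valuation.

**Definition 2.3 (contraction tree).** A *node* is a word in $\{\mathsf cp,\mathsf cq\}^*$. Let $z$ be a valuation on one index. Its *tree* $T(z)$ is the least set of nodes that contains $\epsilon$, and contains $n\mathsf cp$ and $n\mathsf cq$ whenever it contains $n$ and $z(n)=\mathsf c$. Put

$$D(z)=\{n\in T(z)\mid z(n)=\mathsf d\}.$$

The *skeleton* of $z$ is its restriction to the nodes of $T(z)$ marked $\mathsf w$ or $\mathsf c$. The tree is *complete* if it is finite and each of its nodes is marked $\mathsf w$, $\mathsf d$ or $\mathsf c$.

Every element of $D(z)$ is a leaf, so it is a prefix of no other node of $T(z)$.

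## 3 Geometry of Interaction for LL

### 3.1 Interpretation of proofs

**Definition 3.1 (interpretation $[\![\pi]\!]$).** Let $\pi$ prove $\vdash[\Delta],\Gamma$, and let $v$ be a valuation on $\Delta,\Gamma$. We define

$$[\![\pi]\!]_v=(U_v,e_v,\tau_v).$$

Here $U_v$ is an operator and $e_v$ is a valuation, consisting of the marks *emitted* by $\pi$. The bit $\tau_v$ says whether $\pi$ has received all the marks it waits for.

For an axiom with indices $i,j$, the operator $U_v$ exchanges $(i,u)$ and $(j,u)$ for every $u$, while $e_v=\emptyset$ and $\tau_v=1$.

Every other rule determines a family of *active* copies $\pi_k$ of its premises, injections $\iota_k$ from their loci to those of $\pi$, a valuation $e^0$, and a bit $\tau^0$. Writing $(U^k,e^k,\tau^k)=[\![\pi_k]\!]_{v\iota_k}$, we set

$$U_v=\sum_k\iota_kU^k\iota_k^*,\qquad e_v=e^0+\sum_ke^k\iota_k^*,\qquad \tau_v=\tau^0\prod_k\tau^k. \tag{1}$$

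Unless stated otherwise, each premise is active once, $\iota_k$ leaves indices in place, $e^0=\emptyset$ and $\tau^0=1$. Let $t$ be the root of the principal formula.

- **(cut, $\forall$, $\exists$, $1$, $\bot$)** Nothing is changed. A cut transfers its two formulas to the cut list.
- **($\otimes$, $⅋$)** The two active formulas move under $tp$ and $tq$.
- **($\oplus_1$, $\oplus_2$, dereliction)** Let $m=\mathsf l,\mathsf r,\mathsf d$ respectively. The active formula moves under $tm$, and $e^0=\{t\mapsto m\}$.
- **(weakening)** $e^0=\{t\mapsto\mathsf w\}$.
- **(contraction)** The active formulas move under $t\mathsf cp$ and $t\mathsf cq$, and $e^0=\{t\mapsto\mathsf c\}$.
- **($\&$)** If $v(t)=m\in\{\mathsf l,\mathsf r\}$, only the corresponding premise is active, and its active formula moves under $tm$. Otherwise no premise is active and $\tau^0=0$.
- **($\top$)** $\tau^0=0$.
- **(promotion)** Let $z$ be the part of $v$ on the principal door. There is one active copy for each $n\in D(z)$. The injection $\iota_n$ moves the promoted formula under $tn\mathsf d$. It moves every other index $j$, auxiliary or cut, under $(j,n)$. On each auxiliary door, $e^0$ is the skeleton of $z$. Finally, $\tau^0=1$ iff $T(z)$ is complete.

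The *output* of $\pi$ is

$$o_v=e_v+vU_v .$$

It consists of the emitted marks and the incoming marks transported by $U_v$. By (1) it satisfies the same recursion as $e_v$.

The interpretation does not inspect formulas, so substitution for a propositional variable leaves it unchanged.

**Remark 3.2 (promotion as a weighted sum).** Let $U[\iota_n]$ be the weighted operator of the premise with its eigenweights renamed along $\iota_n$. The operator of the box is

$$\sum_{n}\Bigl(a_{tn,\mathsf d}\prod_{n'<n}a_{tn',\mathsf c}\Bigr)\ \iota_n\,U[\iota_n]\,\iota_n^*,$$

where $n$ ranges over all nodes and $n'$ over the proper ancestors of $n$. This sum takes the place of Girard's $1\otimes U$.

**Lemma 3.3.** *The sums above are disjoint, and $U_v$ is a partial involution. The maps $v\mapsto U_v,e_v,o_v,\tau_v$ are monotone, and the first three preserve increasing unions.*

Proof. We use induction on $\pi$. For every rule, the images of the $\iota_k$ are pairwise disjoint and avoid the domain of $e^0$. For promotion this holds because no element of $D(z)$ is a prefix of another node of $T(z)$. Hence $U_v$ is a partial involution whose domain avoids that of $e_v$.

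The activity of a given copy, and the presence of a given mark in $e^0$, depend on the presence of finitely many marks in $v$. The injection of that copy does not depend on $v$. This gives monotonicity and continuity of $U,e,o$. If $\tau^0=1$, enlarging $v$ changes neither $\tau^0$ nor the active family. So $\tau$ is monotone. □

### 3.2 Feedback equation and quasi-execution formula

Let $\sigma$ exchange $(C,u)$ and $(C^\perp,u)$ for each pair of cut formulas in $\Delta$.

**Definition 3.4 (feedback equation).** Fix a valuation $v$ on $\Gamma$. For a valuation $x$ on $\Delta$, put

$$\Phi_v(x)=\bigl(o_{v+x}|_\Delta\bigr)\,\sigma .$$

A *solution* at $v$ is an $x$ with $x=\Phi_v(x)$. Thus each cut formula receives what its partner outputs. The solution is *complete* if $\tau_{v+x}=1$.

**Definition 3.5 (quasi-execution formula).** For a partial involution $U$ on $\Delta,\Gamma$, put

$$\mathsf{qEx}(\sigma,U)=U_{\Gamma\Gamma}+\sum_{h\ge0}U_{\Gamma\Delta}(\sigma U_{\Delta\Delta})^h\sigma U_{\Delta\Gamma}. \tag{2}$$

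This is Girard's formula. It follows $U$ and $\sigma$ alternately from a locus of $\Gamma$ until the path returns to $\Gamma$, so it is again a partial involution.

A *chain* of $U$ is a sequence of loci $t_0,\dots,t_N$ on $\Delta$ with $t_{h+1}=\sigma Ut_h$. The operator $\sigma U_{\Delta\Delta}$ is nilpotent iff the lengths of chains are bounded.

**Example 3.6.** Let $\rho$ prove $\vdash{?X^\perp},X$ by an axiom and a dereliction. It sends the word $u$ on $X$ to $\mathsf du$ on $?X^\perp$, and it emits $\mathsf d$. Its promotion exchanges $n\mathsf du$ on $!X$ with $n\mathsf du$ on $?X^\perp$, for $n\in D(z)$.

Cut this box against a second copy of $\rho$. The normal form is $\rho$. Feedback delivers $\mathsf d$ to the root of $!X$, so $D(z)=\{\epsilon\}$. Then (2) sends $u$ to $\mathsf du$, as $\rho$ does. No trace of the box remains.

## 4 Nilpotency and Uniqueness of the Solution

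A solution might conceivably be circular, with several boxes each opened by a mark emitted inside another. To exclude this, we unfold a proof into a finite derivation in which nothing is duplicated.

**Definition 4.1 (slices).** Call $A\&B$ and $!A$ *reading* formulas, and their duals *writing* formulas. Define their branches by

$$(A\&B)_{\mathsf l}=A,\quad (A\&B)_{\mathsf r}=B,\quad (!A)_{\mathsf w}=1,\quad (!A)_{\mathsf d}=A,\quad (!A)_{\mathsf c}={!A}\otimes{!A},$$

and $(F^\perp)_m=(F_m)^\perp$. A *slice* is a finite derivation built from axiom, cut, $\otimes,⅋,1,\bot,\forall,\exists$, and the rules that infer $\vdash\Gamma,F$ from $\vdash\Gamma,F_m$. The last rules are called $\mathrm{read}_m$ or $\mathrm{write}_m$, according to the kind of $F$.

Definition 3.1 extends to slices. Both new rules move $F_m$ under $tm$. The rule $\mathrm{write}_m$ emits $t\mapsto m$. The premise of $\mathrm{read}_m$ is active if $v(t)=m$; otherwise it is inactive and $\tau^0=0$.

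**Lemma 4.2 (unfolding).** *Let $\pi$ prove $\vdash[\Delta],\Gamma$, and suppose $\tau_y(\pi)=1$. There are a slice $S$ with conclusion $\Gamma$ and an injection $\kappa$ from the loci of $S$ to those of $\pi$ such that:*

*(i) $\kappa$ is the identity on $\Gamma$, sends cut loci to cut loci, and commutes with $\sigma$;*

*(ii) $\tau_{y\kappa}(S)=1$;*

*(iii) for all $y'\subseteq y$, we have $U_{y'}(\pi)=\kappa\,U_{y'\kappa}(S)\,\kappa^*$ and $e_{y'}(\pi)=e_{y'\kappa}(S)\,\kappa^*$.*

Proof. We use induction on $\pi$. An axiom is already a slice. Otherwise finitely many copies $\pi_k$ are active at $y$, and each has a slice $S_k$ with an injection $\kappa_k$. We assemble $S$ from the $S_k$, and let $\kappa$ be $\iota_k\kappa_k$ on the cuts of $S_k$.

Rules that belong to both calculi are kept. The $\oplus$-rules and dereliction become write rules. Weakening becomes $\bot$ followed by $\mathrm{write}_{\mathsf w}$. Contraction becomes $⅋$ followed by $\mathrm{write}_{\mathsf c}$. A $\&$-rule becomes $\mathrm{read}_{y(t)}$ applied to the active premise. The last rule cannot be $\top$. In all these cases the clauses of the interpretation agree directly.

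Now consider a promotion with conclusion $\vdash{?\Gamma'},!A$, and let $z$ be the part of $y$ on $!A$. The tree $T(z)$ is complete. Starting from its leaves, define a slice $R_n$ of the same sequent for each node $n$.

- If $z(n)=\mathsf d$, apply $\mathrm{read}_{\mathsf d}$ to $S_n$.
- If $z(n)=\mathsf w$, start from $\vdash1$, weaken by $?\Gamma'$ as above, and apply $\mathrm{read}_{\mathsf w}$.
- If $z(n)=\mathsf c$, apply $\otimes$ to the formulas $!A$ of $R_{n\mathsf cp}$ and $R_{n\mathsf cq}$. Contract the two copies of $?\Gamma'$ as above, and apply $\mathrm{read}_{\mathsf c}$.

Take $S=R_\epsilon$. In $S$, every conclusion of $R_n$ is moved under the word $n$ on the corresponding door. Let $z'\subseteq z$. The subderivation $R_n$ is active iff $n\in T(z')$, and then its premise is active iff $z'(n)$ is defined. So the active $S_n$ are those with $n\in D(z')$, placed as $\iota_n$ prescribes. The added write rules emit exactly the skeleton of $z'$. This proves (ii) and (iii). □

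A *configuration* is a finite family of slices together with *wires*. Each wire joins two dual conclusions, and each conclusion belongs to at most one wire. We require that the multigraph whose vertices are the slices and whose edges are the wires be a forest. A configuration is interpreted by juxtaposition, with $\tau$ the product of the bits. Wired conclusions count as cut formulas, and the others are *external*.

**Lemma 4.3 (absence of deadlock).** *Suppose a configuration has a complete solution $x$ at $v$. Then $x$ is its only solution at $v$, and the chains of $U_{v+x}$ have bounded length.*

Proof. We use induction on the total number of rules. The empty configuration is trivial. In each case below we produce a smaller configuration, and an injection of our solutions into its solutions that sends $x$ to a complete one. We also check that a bound on its chains gives a bound on ours.

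(Case 1) Some slice ends with a cut. Replace it by its two premises, joined by a wire. The graph remains a forest and the interpretation is unchanged.

(Case 2) Some slice is an axiom, with conclusions $j,j'$. If both are external, delete it. Otherwise suppose that $j$ is wired to $k$, which belongs to another slice. Delete the axiom and this wire, and let $k$ take the place of $j'$. This contracts an edge of the forest.

In any solution, the input on $k$ equals the input on $j'$. The output on $k$ equals the input on $j$, which is the output on $j'$. So the solutions of the two configurations correspond bijectively and agree on the remaining slices.

No two consecutive terms of a chain lie in the axiom, since the forest has no loop. Deleting these terms, and the first term if necessary, leaves a chain of the smaller configuration. Hence chains are bounded.

From now on, every slice ends with a rule that has a principal conclusion.

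(Case 3) Some principal conclusion is external. Remove that rule and make its active formulas external, with the valuations $v\iota_k$. If the rule is $\mathrm{read}_m$, completeness gives $v(t)=m$, so its premise is active whatever the solution. A $\otimes$-rule splits a vertex, and a $1$-rule removes an isolated vertex. The graph remains a forest. The feedback equation and the chains are unchanged.

(Case 4) Every principal conclusion is wired. A nonempty forest has fewer edges than vertices, so some wire is principal at both ends. The two last rules are then dual, and we remove them.

- For $\otimes/⅋$, join each premise of the $\otimes$-rule to the premise of the $⅋$-rule by a wire.
- For $1/\bot$, delete the wire and the slice $\vdash1$.
- For $\forall/\exists$, substitute the witness in the premise of the $\forall$-rule, and wire the two premises. Substitution changes neither the size nor the interpretation, and it does not affect the other conclusions.
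- For $\mathrm{write}_m/\mathrm{read}_{m'}$, every solution has the mark $m$ at the root of the reading formula. Since $x$ is complete, $m=m'$. So the premise of the read rule is active in every solution. Wire $F_m$ to its dual.

In each case the graph remains a forest. In every solution, the marks on the old wire lie in the images of the new wires, except for the single mark $m$ just mentioned. Restriction along the injections therefore maps solutions injectively to solutions, and it preserves completeness. The domain of $U$ on the old wire also lies in these images, and the injections commute with $\sigma$. So a chain without its last term is the image of a chain of the smaller configuration. □

**Theorem 4.4 (uniqueness, convergence and nilpotency).** *Let $\pi$ be an LL proof of $\vdash[\Delta],\Gamma$ with a complete solution $x$ at $v$. Then:*

*(i) $x$ is the only solution at $v$;*

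*(ii) $\sigma(U_{v+x})_{\Delta\Delta}$ is nilpotent;*

*(iii) $x=\Phi_v^k(\emptyset)$ for some finite $k$.*

Proof. Put $x_k=\Phi_v^k(\emptyset)$. By Lemma 3.3 the $x_k$ increase, and their union $x_\infty$ is the least solution. In particular $x_\infty\subseteq x$.

Apply Lemma 4.2 with $y=v+x$. By its parts (i) and (iii), both $x$ and $x_\infty$ are supported in the image of $\kappa$, and $x\kappa$ and $x_\infty\kappa$ are solutions for $S$. The first is complete. Lemma 4.3, applied to the single slice $S$, gives $x=x_\infty$ and proves (ii).

Any solution $x'$ contains $x_\infty=x$, so it is complete by monotonicity of $\tau$. The same argument then gives $x'=x_\infty$. This proves (i).

The slice $S$ has finitely many read rules. So for some $k_0$, the valuation $v+x_{k_0}$ contains every mark they require. For $k\ge k_0$, the operator $U$ and the emitted valuation $e$ at $v+x_k$ equal those at $v+x$. For such $k$, if $U\sigma t$ is a cut locus, then $x_{k+1}(t)=x_k(U\sigma t)$. Otherwise $x_{k+1}(t)$ is determined by $e$ and $v$. The sequence $\sigma t,\ \sigma U\sigma t,\dots$ is a chain, so by (ii) this recursion has bounded depth. Hence the sequence $(x_k)$ is eventually constant. □

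**Definition 4.5 (execution formula).** $\mathsf{Ex}(\pi)$ is the partial function on valuations of $\Gamma$ that is defined at $v$ iff there is a complete solution $x$ at $v$. Its value is

$$\mathsf{Ex}(\pi)(v)=\bigl(\mathsf{qEx}(\sigma,U_{v+x}),\ o_{v+x}|_\Gamma\bigr).$$

For a cut-free proof this is $(U_v,o_v)$, on the set where $\tau_v=1$. Substituting $x$ for the eigenweights of $\Delta$ is a homomorphism of boolean rings of functions. So the definition has the form used in [14], with the homomorphism now uniquely determined.

## 5 Exact Invariance of Ex

**Lemma 5.1 (compositionality).**

*(a) Suppose that $\pi$ ends with a rule other than axiom or cut. Then $\mathsf{Ex}(\pi)(v)$ is defined iff $\tau^0=1$ and $\mathsf{Ex}(\pi_k)(v\iota_k)=(V_k,o_k)$ is defined for every active copy. In that case*

$$\mathsf{Ex}(\pi)(v)=\Bigl(\sum_k\iota_kV_k\iota_k^*,\ e^0+\sum_ko_k\iota_k^*\Bigr).$$

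*(b) Suppose that $\pi$ is a cut between $\pi_1$ of $\vdash\Gamma_1,A$ and $\pi_2$ of $\vdash\Gamma_2,A^\perp$. Let $\sigma_A$ be the symmetry of this cut. Then $\mathsf{Ex}(\pi)(v_1+v_2)$ is defined iff there are valuations $x$ on $A$ and $y$ on $A^\perp$ with*

$$\mathsf{Ex}(\pi_1)(v_1+x)=(V_1,\ o_1+y\sigma_A),\qquad \mathsf{Ex}(\pi_2)(v_2+y)=(V_2,\ o_2+x\sigma_A),$$

*where $o_i$ is a valuation on $\Gamma_i$. In that case its value is $(\mathsf{qEx}(\sigma_A,V_1+V_2),\ o_1+o_2)$.*

Proof. (a) The active family, $e^0$ and $\tau^0$ depend only on the valuation of the principal conclusion, which is part of $v$. The valuation $e^0$ marks only conclusions. The $\iota_k$ have disjoint images, preserve cuts and conclusions, and commute with $\sigma$. So a solution is empty outside these images, and both the feedback equation and (2) split over the active copies.

(b) A complete solution for $\pi$ consists of $x$, $y$ and complete solutions for the two premises, subject to the displayed matching of outputs. Each path counted in (2) factors uniquely at its crossings of the last cut, which gives the operator. □

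The argument for (b) applies equally to several consecutive cuts. Their order is irrelevant, since it does not affect $[\![\pi]\!]$.

**Theorem 5.2 (exact invariance).** *Let $\pi$ be a second-order LL proof with any conclusion. If $\pi\longrightarrow\pi'$, then $\mathsf{Ex}(\pi)$ and $\mathsf{Ex}(\pi')$ have the same domain and the same values.*

Proof. By Lemma 5.1, the execution of a proof depends on its immediate subproofs only through their executions. So we may assume that the redex is the last rule. In each case we compare the descriptions given by Lemma 5.1.

(Case 1: axiom) Let $j'$ be the conclusion of the axiom that is not cut. The conditions in (b) say that the cut formula of the other premise receives the valuation of $j'$, and that its output reappears on $j'$. Paths that end on this cut formula are prolonged to $j'$ with the same word. The result is the execution of the other premise, with one index renamed.

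(Case 2: commutation) Commuting two cuts changes nothing. For any other rule, the principal formula is a conclusion of both proofs. So the rule has the same $e^0$ and $\tau^0$, and selects the same premises, on both sides.

If $\tau^0=0$, both sides are undefined. This covers $\top$, and a $\&$ for which no side is chosen. Otherwise exactly one active premise contains the cut formula. The injection leaves that formula in place, and in the reduct it also leaves in place the conclusions of the other proof. Applying (a) and (b) in either order gives the same conditions and the same value.

(Case 3: key steps) For $\otimes/⅋$, the outputs and operators on the cut formulas lie under $p$ and $q$. The matching conditions split into those of the two new cuts. The paths split in the same way, because $p^*p=q^*q=1$ and $p^*q=q^*p=0$.

For $1/\bot$, nothing crosses the cut. For $\forall/\exists$, the interpretation is unchanged.

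For $\&/\oplus_1$, the $\oplus$-rule emits $\mathsf l$, so the left premise of the $\&$-rule is the active one. All other marks and all paths cross the cut under $\mathsf l$. Removing this prefix gives (b) for the reduct. The case $\oplus_2$ is symmetric.

(Case 4: exponential steps) Let $B$ be the promotion of $\rho$. Let $v$ be a valuation on its auxiliary doors and $z$ a valuation on its principal door. Part (a) and Definition 2.3 give the following three identities. In each, one side is defined iff the other is.

- **(d)** If $z(\epsilon)=\mathsf d$, then $\mathsf{Ex}(B)(v+z)$ is $\mathsf{Ex}(\rho)(v+z/\mathsf d)$, moved under $\mathsf d$ on the principal door and unchanged on the auxiliary doors.
- **(w)** If $z(\epsilon)=\mathsf w$, then $\mathsf{Ex}(B)(v+z)$ has operator $0$, and its output is $\mathsf w$ at the root of each auxiliary door.
- **(c)** If $z(\epsilon)=\mathsf c$, then $\mathsf{Ex}(B)(v+z)$ is the sum, over $n\in\{\mathsf cp,\mathsf cq\}$, of $\mathsf{Ex}(B)(v/n+z/n)$ moved under $n$ on all doors. In addition it outputs $\mathsf c$ at the root of each auxiliary door.

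A dereliction emits $\mathsf d$ and moves its active formula under $\mathsf d$. By (d), its cut with $B$ has the same description as the cut of its premise with $\rho$.

A weakening emits $\mathsf w$. By (w), its cut with $B$ has the same description as its premise followed by weakenings on the auxiliary doors.

A contraction emits $\mathsf c$ and moves its active formulas under $\mathsf cp$ and $\mathsf cq$. By (c), its cut with $B$ splits into two cuts, each with a copy of $B$. The auxiliary doors of these copies are moved under $\mathsf cp$ and $\mathsf cq$, and $\mathsf c$ is emitted at the roots. This is exactly the effect of the contractions in the reduct.

(Case 5: box) Let $B$, with principal door $!A$, be cut against the promotion $B'$ of a proof $\rho'$ of $\vdash{?A^\perp},{?\Gamma'},C$. The reduct is the promotion of the cut between $B$ and $\rho'$. Let $z'$ be the given valuation on $!C$, and $v$ the given valuation on the auxiliary doors of $B$. Both sides are undefined unless $T(z')$ is complete, so assume that it is.

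By (a), the output $z$ of $B'$ on $?A^\perp$ has the following form. It contains the skeleton of $z'$. Under each $n\in D(z')$, it contains the output $z_n$ of the $n$-th copy of $\rho'$ on $?A^\perp$.

Apply (w) and (c) along the finite tree $T(z')$. We find that $\mathsf{Ex}(B)(v+z)$ is defined iff $\mathsf{Ex}(B)(v/n+z_n)$ is defined for every $n\in D(z')$. It is then the sum of these values, each moved under $n$ on all doors, together with the skeleton of $z'$ on the auxiliary doors of $B$.

So the conditions in (b) split into one set of conditions for each $n\in D(z')$, and every path stays under a single $n$. The $n$-th set is (b) for the cut between $B$ and $\rho'$. The resulting values are moved under $n\mathsf d$ on $!C$ and under $n$ on the other conclusions. The skeleton of $z'$ is output on each of those other conclusions. This is (a) for the reduct. □

**Definition 5.3 (total valuations).** For a quantifier-free formula, we define by induction when a valuation $z$ is *total*.

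- For $X,X^\perp,1,\bot,0$, every valuation is total. For $\top$, none is.
- For $\otimes$ and $⅋$, the valuations $z/p$ and $z/q$ must be total for the two subformulas. For $\oplus$, the same is required of $z/\mathsf l$ and $z/\mathsf r$.
- For $\&$, we require that $z(\epsilon)=m\in\{\mathsf l,\mathsf r\}$ and that $z/m$ be total for the chosen subformula.
- For $?A$, the valuation $z/n\mathsf d$ must be total for $A$ for every node $n$.
- For $!A$, the tree $T(z)$ must be complete, and $z/n\mathsf d$ must be total for $A$ for every $n\in D(z)$.

Every quantifier-free formula without $\top$ has total valuations.

**Corollary 5.4 (execution computes the normal form).** *Let $\pi$ reduce to a cut-free proof $\pi'$ of $\vdash\Gamma$, and suppose $\tau_v(\pi')=1$. Then the iteration of $\Phi_v$ for $\pi$ reaches a solution $x$ in finitely many rounds, the sum (2) is finite, and*

$$\mathsf{qEx}\bigl(\sigma,U_{v+x}(\pi)\bigr)=U_v(\pi').$$

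*If $\Gamma$ is quantifier-free, this holds for every $v$ that is total on each conclusion.*

Proof. The first statement follows from Theorems 5.2 and 4.4. For the second, use induction on $\pi'$. At a total valuation, the last rule has $\tau^0=1$ and passes total valuations to its active premises. For contraction and promotion, note that if $z$ is total for $?A$, then so is $z/n$ for every node $n$. □

**Remark 5.5 (the comonad laws).** Consider propositional proofs with atomic axioms, and take expanded axioms as identities. It is standard that a cut-free proof, cut against an expanded axiom, reduces to itself. So the executions of these proofs form a category, with composition given by Lemma 5.1(b). Write $f^\dagger$ for promotion and $\varepsilon$ for dereliction. Then $\varepsilon^\dagger=\mathrm{id}$ by the definition of expansion. Cases 4 and 5 give $\varepsilon f^\dagger=f$ and $g^\dagger f^\dagger=(gf^\dagger)^\dagger$. Thus $!$ is a comonad, which is the property sought in [24].

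## 6 Faithfulness for Sliced Proof-Nets

We first write sliced proof-nets [8, 18, 22] in terms of loci.

**Definition 6.1 (the net of a cut-free proof).** A *linking* $\lambda$ consists of the following finite data:

- *links* $\{t,t'\}$, whose exchanges $tu\leftrightarrow t'u$ sum to an operator $U_\lambda$;
- a valuation $e_\lambda$ of emitted marks;
- a valuation $g_\lambda$ with values in $\{\mathsf l,\mathsf r\}$, recording the branches of $\&$;
- *boxes*, each given by a principal locus, a set of auxiliary loci, and a *content*, which is a set of linkings indexed by these doors.

The set of linkings $\mathsf{Net}(\pi)$ is defined by induction, moving loci as in Definition 3.1. An axiom gives one linking with one link. The $\top$-rule gives the empty set. A $\&$-rule gives the linkings of both premises, with $t\mapsto\mathsf l$ or $t\mapsto\mathsf r$ added to $g$. The promotion of $\rho$ gives one linking, consisting of one box with content $\mathsf{Net}(\rho)$. Every other rule gives all unions of one linking from each premise, with $e^0$ added.

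For a quantifier-free conclusion, the formulas determine the multiplicative nodes, and these data are the usual sliced net. In MELL there is a single linking, which is Girard's net with ordered binary contractions. In unit-free MALL with atomic axioms we obtain the set of linkings of [16]. At second order, quantifier rules and their witnesses are erased.

Three facts follow by induction on $\pi$.

- **(N1)** Distinct linkings of $\mathsf{Net}(\pi)$ have valuations $g$ that give different marks to some locus.
- **(N2)** In a linking, no link end or box door lies under another. No locus marked by $e_\lambda$ or $g_\lambda$ lies under one of them.
- **(N3)** $\mathsf{Ex}(\pi)(v)$ is defined iff some $\lambda$ has $g_\lambda\subseteq v$ and the execution of each of its boxes is defined at the part of $v$ under its doors. The value is $(U_\lambda,\ e_\lambda+vU_\lambda)$ plus the values of the boxes, moved under their doors.

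**Theorem 6.2 (faithfulness).** *Let $\pi,\pi'$ be cut-free LL proofs whose conclusions have the same index set. Then*

$$\mathsf{Ex}(\pi)=\mathsf{Ex}(\pi')\iff\mathsf{Net}(\pi)=\mathsf{Net}(\pi').$$

Proof. The implication from right to left follows from (N3) and Lemma 5.1(a), by induction on the nesting of boxes.

For the converse, use induction on the size of $\pi$. For a linking $\lambda$, let $v_\lambda$ consist of $g_\lambda$ and the mark $\mathsf w$ at each principal door. Fix $\lambda\in\mathsf{Net}(\pi)$.

(Step 1: branches and principal doors) By (N3), $v_\lambda$ lies in the domain of $\mathsf{Ex}(\pi)$. Hence it lies in the domain of $\mathsf{Ex}(\pi')$, through some linking $\lambda'$. Each principal door of $\lambda'$ must carry $\mathsf w$, $\mathsf d$ or $\mathsf c$ in $v_\lambda$, and only $\mathsf w$ is available. So $v_{\lambda'}\subseteq v_\lambda$.

The same reasoning gives $\lambda''\in\mathsf{Net}(\pi)$ with $v_{\lambda''}\subseteq v_{\lambda'}$. By (N1), $\lambda''=\lambda$. Hence $v_\lambda=v_{\lambda'}$, so $\lambda$ and $\lambda'$ have the same $g$ and the same principal doors.

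(Step 2: links) At $v_\lambda$ all boxes contribute the operator $0$, so $U_\lambda=U_{\lambda'}$. By (N2), the link ends are the prefix-minimal loci in the domain of this operator. So the links agree.

(Step 3: auxiliary doors) The output at $v_\lambda$ is $e_\lambda$ together with $\mathsf w$ at every auxiliary door. Fix a principal door $t$, and replace $t\mapsto\mathsf w$ by

$$t\mapsto\mathsf c,\qquad t\mathsf cp\mapsto\mathsf w,\qquad t\mathsf cq\mapsto\mathsf w .$$

The new valuation is in both domains and selects the same linkings. The loci whose output changes from $\mathsf w$ to $\mathsf c$ are exactly the auxiliary doors of the box at $t$. So these doors agree in $\lambda$ and $\lambda'$. It follows that $e_\lambda=e_{\lambda'}$.

(Step 4: contents) Let $\rho,\rho'$ be the premises of the two boxes at $t$. In $v_\lambda$, replace $t\mapsto\mathsf w$ by $t\mapsto\mathsf d$. Place an arbitrary valuation $y$ of the conclusions of $\rho$ under $t\mathsf d$ and under the auxiliary doors, which is possible by (N2).

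By (N3), $\mathsf{Ex}(\pi)$ is defined there iff $\mathsf{Ex}(\rho)(y)$ is, and the latter value is the part of the result under the doors. The same holds for $\pi'$ and $\rho'$. Hence $\mathsf{Ex}(\rho)=\mathsf{Ex}(\rho')$, and the contents agree by the induction hypothesis.

Thus $\lambda=\lambda'$. The same argument applies starting from a linking of $\pi'$, so the nets are equal. □

Together with Theorem 5.2, this shows that two proofs have the same execution iff their cut-free forms have the same sliced net.

We next forget the bracketing of contractions. Let $\pi$ be a propositional proof with atomic axioms. Choose a set $|X|=|X^\perp|$ for each variable, and let $\mathsf{Ex}(\pi)(v)=(V,o)$. Read a point from each conclusion, starting at its root, as follows.

- At $1$ or $\bot$, read $*$.
- At $\otimes$ or $⅋$, read the pair of points under $p$ and $q$.
- At an additive connective, read its mark $m$ and the point under $m$.
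- At an exponential, read the multiset of points under $n\mathsf d$, where $n$ ranges over the $\mathsf d$-leaves of its tree.
- At an atom $X$ or $X^\perp$, read any element of $|X|$, using the same element at loci paired by $V$.

The marks are taken from $v$ for $\&$ and $!$, and from $o$ for $\oplus$ and $?$.

**Proposition 6.3 (relational collapse).** *The tuples obtained in this way, as $v$ ranges over the domain of $\mathsf{Ex}(\pi)$, form the interpretation of $\pi$ in the multiset relational model.*

Proof. Both sides are invariant under cut-elimination, so by the cut-elimination theorem [8] we may assume that $\pi$ is cut-free. We use induction on $\pi$ and Lemma 5.1(a). The same induction shows that the reading is well defined.

An axiom gives the diagonal. The multiplicative and additive rules pair and tag points as in the relational model, and $\top$ gives the empty set. Weakening gives the empty multiset, dereliction a singleton, and contraction the sum of two multisets.

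A promotion whose tree has $k$ leaves marked $\mathsf d$ chooses $k$ tuples of its premise independently. It sums them on the auxiliary doors and collects them into a multiset on the principal door. Every $k\ge0$ occurs. This is the relational clause for promotion. □

## 7 Finitely Many Eigenweights Do Not Suffice

Section 1.2 concerned one coding of the exponentials. We now show that the obstruction is independent of the coding. Structures and nets in this section are those of MELL with units, without jumps and without the mix rule.

**Definition 7.1 (exact matrix interpretation).** A *matrix interpretation* has a semiring $\mathcal S$ and a set $\mathrm{Val}(A)$ for each formula $A$. It assigns to each cut-free proof structure $N$ with conclusions $A_1,\dots,A_n$ a partial function $M_N$ from $\prod_i\mathrm{Val}(A_i)$ to $n\times n$ matrices over $\mathcal S$. We require:

- **(G1)** Isomorphic structures have the same interpretation, up to the induced permutation of arguments, rows and columns.
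- **(G2)** For a disjoint union of structures, the domain is the product of the domains, and the matrix is the direct sum.

The interpretation is *exact* if it also satisfies:

- **(G3)** Let the cut between cut-free nets $N$ of $\vdash\Gamma,A$ and $N'$ of $\vdash A^\perp,\Gamma'$ normalize to $N''$. Whenever $M_{N''}(v,v')$ is defined, its $\Gamma\times\Gamma$ block equals
$$M_{\Gamma\Gamma}+M_{\Gamma A}\,K\,M_{A\Gamma},\qquad M=M_N(v,x),$$
for some $x\in\mathrm{Val}(A)$ and some $K\in\mathcal S$.

Condition (G3) keeps only the shape of the execution formula. In (2), $K$ is the sum of all round trips through the cut. Nothing is assumed about how $K$ or $x$ is found.

Let $s$ be a cut-free net with a single conclusion $A$. For a finite binary tree $T$ with leaves labelled $\mathsf w$ or $\mathsf d$, let $H_T$ be the following structure with conclusion $?(A\otimes\bot)$. It is a tree of contractions of shape $T$, with a weakening at each $\mathsf w$-leaf and a dereliction of $s\otimes\bot$ at each $\mathsf d$-leaf. Let $\mathbf 1$ be the structure consisting of one $1$-node. Then

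$$N_T=H_T\sqcup H_T\sqcup\mathbf 1$$

is a net. It is derived from $\vdash1$ and copies of $s$ by $\bot$, $\otimes$ and the $?$-rules.

**Theorem 7.2 (necessity of exponential eigenweights).** *Consider an exact matrix interpretation.*

*(i) If $\mathrm{Val}(!1)$ is a singleton, any two of the functions $M_{N_T}$ agree wherever both are defined.*

*(ii) If $\mathrm{Val}(!1)$ and $\mathrm{Val}(?(A\otimes\bot))$ are finite, there are only finitely many distinct functions $M_{N_T}$. In particular, nets with different numbers of derelictions are identified.*

Proof. If $M_{\mathbf 1}$ has empty domain, so does every $M_{N_T}$, by (G2). Otherwise fix $z$ in its domain.

Let $B$ be the box with content $N_{\mathsf d}$ and principal door $!1$. Number its auxiliary doors $1,2$ and its principal door $3$. Exchanging the auxiliary doors is an automorphism of $B$.

Let $C_T$ be the net of $\vdash{?\bot},1$ that consists of $\mathbf 1$ and a contraction tree of shape $T$, whose leaves are weakenings and derelictions of $\bot$. The cut between $B$ and $C_T$ normalizes to $N_T$.

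Let $y$ lie in the domain of $M_{H_T}$. By (G2), $M_{N_T}(y,y,z)$ is defined. Choose $x=x_T(y)$ and $K$ as in (G3), and put $M=M_B(y,y,x)$. By (G1), $M_{31}=M_{32}$. Put $k=M_{13}KM_{31}$. By (G2), the entries $(1,1)$ and $(1,2)$ of (G3) read

$$M_{H_T}(y)=M_{11}+k,\qquad 0=M_{12}+k .$$

Suppose that $x_{T'}(y)=x_T(y)$ for another tree $T'$. The matrix $M$ is then the same, and the corresponding $k'$ satisfies $M_{12}+k'=0$. Hence

$$k=k+M_{12}+k'=k',$$

and $M_{H_T}(y)=M_{H_{T'}}(y)$. With (G2), this proves (i).

It also shows that $M_{H_T}$, and hence $M_{N_T}$, is determined by the partial function $x_T$ from $\mathrm{Val}(?(A\otimes\bot))$ to $\mathrm{Val}(!1)$. Under the hypothesis of (ii) there are finitely many such functions. □

So no choice of operators makes an unweighted GoI in this format exact and faithful. The same holds when eigenweights are attached only to occurrences of $\&$, as in [14].

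## Conclusion

This paper has three main results.

(i) Full second-order linear logic has an interpretation by boolean-weighted partial isometries whose execution formula is exactly invariant under cut-elimination. On the domain of execution, the eigenweights of the cuts are uniquely determined by a finite iteration, and the formula is nilpotent.

(ii) The resulting invariant is precisely the sliced proof-net of the normal form.

(iii) Exactness and faithfulness together require infinitely many valuations on some exponential formula.

Two questions remain. The first is to characterize the operators of proofs by interaction alone, which would extend the toggling condition of [16] to boxes. The second is quantitative. The slices of Section 4 are close to rigid linear approximants [21, 25], and Section 6 probes boxes in the spirit of the injectivity proofs for experiments [19, 20]. It would be useful to compare the number of feedback rounds with the measures of cut-elimination that these methods provide.
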